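\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\tO}{\tilde{O}}
\newcommand{\hdr}[1]{\par\vspace{2mm}\noindent\textbf{#1:}}

\title{One Orientation Yields Shortcuts\\ for Minor Excluded Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low-congestion shortcuts lead to fast distributed algorithms for minimum spanning tree and minimum cut. Haeupler, Li and Zuzic used the Graph Structure Theorem to show that graphs excluding a fixed minor have shortcuts, restricted to any spanning tree of diameter $d$, with block parameter $O(d)$ and congestion $O(d\log n+\log^2 n)$. Ghaffari and Haeupler later found an elementary proof, which selects overcongested edges adaptively and serves half of the parts at a time.

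This paper gives a simpler proof, with neither adaptive selection nor repetition. Join each part to its ancestors in the tree. The resulting bipartite graph is sparse, so it has an orientation of small out-degree, and that orientation is the shortcut. The argument takes less than a page and improves the congestion to $O(d)$. Applied to a centroid decomposition, it also recovers the $O(d\log n)$ quality bound of Ghaffari and Haeupler.
\end{abstract}

\section{Introduction}

Computing a minimum spanning tree (MST) or a minimum cut is among the basic tasks of distributed network optimization. In the CONGEST model these tasks can require $\tilde\Omega(\sqrt n)$ rounds even when the $n$-node network has logarithmic diameter~\cite{DHK12}.\footnote{The notation $\tO$ and $\tilde\Omega$ suppresses factors polylogarithmic in $n$.} Faster algorithms must therefore exploit some structure in the network.

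The \textbf{low-congestion shortcuts} of Ghaffari and Haeupler~\cite{GH16} isolate the structure that is needed. Given disjoint connected sets of nodes, called parts, one lends each part some edges of a spanning tree to speed up its internal communication, without lending any edge too often. If this is always possible, then a generic distributed algorithm runs quickly~\cite{HIZ16a}. What remains for each graph family is a purely combinatorial existence question.

Haeupler, Li and Zuzic~\cite{HLZ18} answered this question for every family that excludes a fixed minor. Their proof follows the Graph Structure Theorem~\cite{RS03} through surfaces, vortices, apices and clique-sums. The simplest earlier proof we know of is due to Ghaffari and Haeupler~\cite{GH21}, and needs only the fact that such graphs have no dense minors.

We start from the same fact and reach the theorem of~\cite{HLZ18} more directly. The shortcut is read off from a greedy orientation of a single graph, written down in advance, and both of its parameters are out-degrees in that orientation.

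The rest of this section outlines the argument, compares it with earlier work, and fixes definitions. Section~\ref{sec:main} contains the proofs.

\subsection{Outline of the Proof}

A shortcut is measured by its congestion, its block parameter, and its quality, which combines the two. All three are defined in Section~\ref{sec:shortcuts}. Quality matters because of the following result, which we use only to state the algorithmic consequence.

\begin{theorem}[\cite{HIZ16a,HIZ16b}; see {\cite[Theorem 1]{HLZ18}}]\label{thm:framework}
Fix $\epsilon>0$. On a network of diameter $D$ that admits tree-restricted shortcuts of quality $q$, an MST and a $(1+\epsilon)$-approximate minimum cut can be computed with high probability in $\tO(q(2D))$ rounds.
\end{theorem}

We prove the main theorem of~\cite{HLZ18} in the following form, which has no logarithmic factors.

\begin{theorem}[Main Theorem]\label{thm:main}
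For every graph $H$, the connected graphs with no $H$ minor admit tree-restricted shortcuts with block parameter $O(d)$ and congestion $O(d)$, and hence of quality $O(d^2)$. The hidden constants are functions of $H$ alone.
\end{theorem}

\begin{corollary}[\cite{HLZ18}]
On networks of diameter $D$ excluding a fixed minor, MST and $(1+\epsilon)$-approximate minimum cut can be solved in $\tO(D^2)$ rounds.
\end{corollary}

The idea is as follows. Root the spanning tree. Every part would like to climb to the root, so it asks for the edge above each of its ancestors. Granting a request adds one to the congestion of that edge. Refusing it adds at most one to the number of blocks of that part. If we view the requests as the edges of a bipartite graph between nodes and parts, then each of these edges must be charged to one of its two ends. Finding a good shortcut thus reduces to finding an orientation of small out-degree.

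Such an orientation exists when all subgraphs are sparse. To prove sparsity, we color the parts at random with $2d$ colors. After discarding at most half of the requests, those with a given depth and a given color form a minor of the network, and minors have few edges.

\subsection{Related Work}

On general networks of diameter $D$, an MST can be found in $\tO(D+\sqrt n)$ rounds~\cite{KP98}, matching the lower bound of~\cite{DHK12}. Shortcuts were introduced in~\cite{GH16} to obtain $\tO(D)$ rounds on planar networks. Haeupler, Izumi and Zuzic defined the tree-restricted version, gave a distributed construction for it~\cite{HIZ16a}, and treated graphs of bounded genus or treewidth~\cite{HIZ16b}. For excluded minors, \cite{HLZ18} obtained block parameter $O(d)$ and congestion $O(d\log n+\log^2n)$.

The closest work is that of Ghaffari and Haeupler~\cite{GH21}. They sweep the tree from the leaves upward and cut an edge whenever too many parts reach it through the edges not yet cut. They then distinguish two cases. Either half of the parts reach few cut edges and can be served, or a random sample of the parts, together with the pieces of the cut tree, gives a minor that is too dense. The parts left unserved are handled by starting over, with new cuts, up to $\log_2 n$ times. For minor density $\delta$, this gives block parameter $O(\delta)$ and congestion $O(\delta d\log n)$.

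We owe to~\cite{GH21} the idea of thinning out the parts at random so that tree paths become the edges of a minor, an argument in the style of Clarkson and Shor~\cite{CS89}. Our random coloring is a variant of it. What is new is the reduction to orienting one fixed graph. It removes the sweep, the case distinction, the partial shortcuts and the repetition, and with the repetition goes the factor $\log n$ in the congestion. The block parameter in Theorem~\ref{thm:main} is that of~\cite{HLZ18} and is weaker than that of~\cite{GH21}. Section~\ref{sec:centroid} lowers it to $O(\delta\log n)$ and matches the quality bound of~\cite{GH21}.

Two further ingredients are standard. Deleting vertices of small degree one at a time is the degeneracy ordering~\cite{MB83}, and \cite{HLZ18} use a similar deletion process to assign parts to cells in apex graphs. Decompositions of small depth, as in Section~\ref{sec:centroid}, were used to build shortcuts in~\cite{HIZ16b,HLZ18}.

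\subsection{Preliminaries}

Graphs are finite and simple. The network $G=(V,E)$ is connected and has $n\ge2$ nodes. A set of nodes is connected if it induces a connected subgraph. Two sets meet if they share a node.

\subsubsection{CONGEST Model}

The nodes of $G$ compute in synchronous rounds, and each edge carries $O(\log n)$ bits per round in each direction. The model plays no role in our proofs.

\subsubsection{Minor Density}

\begin{definition}[Minor, minor density]
A graph $M$ is a \textbf{minor} of $G$ if its vertices can be represented by disjoint, nonempty, connected subsets of $V$, called \textbf{branch sets}, so that the branch sets of any two adjacent vertices are joined by an edge of $G$. The graph $G$ has \textbf{minor density} at most $\delta$ if $|E(M)|\le\delta|V(M)|$ for every minor $M$ of $G$.
\end{definition}

The proof of Theorem~\ref{thm:main} relies on one outside result.

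\begin{theorem}[Mader~\cite{Mad67}]\label{thm:mader}
For every graph $H$ there is a constant $\delta(H)$ such that every graph $M$ with no $H$ minor has at most $\delta(H)\,|V(M)|$ edges.
\end{theorem}

A minor of a minor is a minor, so a graph with no $H$ minor has minor density at most $\delta(H)$. If $H$ has $t$ vertices, one can take $\delta(H)=O(t\sqrt{\log t})$~\cite{Kos84,Tho84}.

\subsubsection{Tree-restricted Shortcuts}\label{sec:shortcuts}

The following definitions are those of~\cite{HLZ18}.

\begin{definition}[Shortcut]
A family of \textbf{parts} is a family $\mathcal P$ of disjoint, nonempty, connected subsets of $V$. Given a spanning tree $T$ of $G$, a \textbf{$T$-restricted shortcut} gives each part $P$ a set of edges $F_P\subseteq E(T)$.
\end{definition}

\begin{definition}[Congestion, block parameter]
The \textbf{congestion} of a shortcut is the largest number of parts that are given the same edge. The \textbf{blocks} of $P$ are the components of the forest $(V,F_P)$ that meet $P$. The \textbf{block parameter} is the largest number of blocks of a part.
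\end{definition}

\begin{definition}[Quality]
A graph \textbf{admits} tree-restricted shortcuts with block parameter $b(d)$ and congestion $c(d)$ if, for every spanning tree $T$ of diameter at most $d$ and every family of parts, some $T$-restricted shortcut satisfies both bounds. The corresponding \textbf{quality} is $q(d)=b(d)\,d+c(d)$.
\end{definition}

\section{Shortcuts in Excluded Minor Graphs}\label{sec:main}

Throughout this section, $G$ has minor density at most $\delta$, $T$ is a spanning tree of diameter at most $d$ for an integer $d\ge1$, and $\mathcal P$ is a family of parts. By Theorem~\ref{thm:mader}, the next statement implies Theorem~\ref{thm:main}.

\begin{theorem}[Main Theorem, Extended Version]\label{thm:extended}
There is a $T$-restricted shortcut for $\mathcal P$ whose block parameter and congestion are both at most $8\delta d+1$.
\end{theorem}

\subsection{Two Parts of the Proof}

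Root $T$ at any node, and let $T_v$ be the subtree formed by $v$ and its descendants. Every non-root node has one of the $d$ depths $1,\dots,d$.

\begin{definition}[Ancestor graph]
The \textbf{ancestor graph} $A$ is the bipartite graph with the non-root nodes on one side and the parts on the other, in which $v$ is adjacent to $P$ if $P$ meets $T_v$ and $v\notin P$.
\end{definition}

\hdr{Orientation Part} The first lemma turns sparsity of $A$ into a shortcut. It makes no use of minors, and is proved in Section~\ref{sec:orient}.

\begin{lemma}\label{lem:orient}
If every nonempty subgraph of $A$ has a vertex of degree at most $s$, then there is a $T$-restricted shortcut whose block parameter and congestion are both at most $s+1$.
\end{lemma}

\hdr{Sparsity Part} The second lemma supplies the sparsity. It is proved in Section~\ref{sec:sparse}.

\begin{lemma}\label{lem:sparse}
A subgraph of $A$ with $m$ nodes and $k$ parts has at most $4\delta dm+2\delta dk$ edges.
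\end{lemma}

\hdr{Putting Them Together} By Lemma~\ref{lem:sparse}, every nonempty subgraph of $A$ has average degree at most $8\delta d$. Lemma~\ref{lem:orient} with $s=8\delta d$ now gives Theorem~\ref{thm:extended}. \qed

\subsection{Shortcuts from Orientations}\label{sec:orient}

\begin{proof}[Proof of Lemma~\ref{lem:orient}]
Until nothing is left of $A$, pick a vertex of degree at most $s$, direct its remaining edges away from it, and delete it. This orients $A$ with all out-degrees at most $s$. Define the shortcut by the rule
\[
\text{give $P$ the edge from $v$ to its parent whenever $v\in P$ or $v\to P$.}
\]
The edge above $v$ goes to the out-neighbors of $v$ and to at most one other part, so the congestion is at most $s+1$.

Now take a block of $P$ that does not contain the root, and let $v$ be its highest node. The block lies in $T_v$, so $P$ meets $T_v$. The edge above $v$ was not given to $P$, so neither $v\in P$ nor $v\to P$ holds. Hence $vP$ is an edge of $A$, and it is directed $P\to v$. Thus every block of $P$ contains the root or an out-neighbor of $P$, and there are at most $s+1$ blocks.
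\end{proof}

\subsection{Sparsity of the Ancestor Graph}\label{sec:sparse}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $B$ be the subgraph. For each edge $vP$ of $B$, take a shortest path in $T_v$ from $v$ to $P$ and drop its last node. Call what remains the \textbf{leg} of $vP$. It contains $v$, avoids $P$, ends at a neighbor of $P$, and has at most $d$ nodes.

Color the parts independently and uniformly with $2d$ colors. Call $vP$ \textbf{clear} if its leg meets no part that has the color of $P$. The leg meets at most $d$ parts, all different from $P$, so by the union bound $vP$ is clear with probability at least $1/2$. Fix a coloring in which at least half of the edges of $B$ are clear.

For a depth $j$ and a color $a$, let $M_{j,a}$ consist of the clear edges $vP$ with $v$ of depth $j$ and $P$ of color $a$, together with their ends. Then $M_{j,a}$ is a minor of $G$. Indeed, represent each part by itself, and each node $v$ by the union of the legs of its edges in $M_{j,a}$. This union is connected, since all these legs contain $v$. It avoids the parts of color $a$, since the edges are clear. It lies in $T_v$, and these subtrees are disjoint for distinct nodes of depth $j$. Finally, for each edge $vP$ of $M_{j,a}$, the leg of $vP$ ends at a neighbor of $P$.

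Each node lies in at most $2d$ of the graphs $M_{j,a}$, one per color, and each part lies in at most $d$ of them, one per depth. Therefore
\[
\frac{|E(B)|}{2}\;\le\;\sum_{j,a}|E(M_{j,a})|\;\le\;\delta\sum_{j,a}|V(M_{j,a})|\;\le\;\delta\,(2dm+dk).\qedhere
\]
\end{proof}

This completes the proof of the main theorem.

\subsection{Shortcuts of Near-Optimal Quality}\label{sec:centroid}

The block parameter above is proportional to $d$ because $T$ can have $d$ levels. Using the levels of a centroid decomposition instead gives the quality bound of~\cite{GH21}. Nothing in this subsection is needed for the main theorem.

\begin{theorem}\label{thm:centroid}
Let $h=\lfloor\log_2n\rfloor$. There is a $T$-restricted shortcut for $\mathcal P$ with block parameter at most $4\delta h+1$ and congestion at most $(8\delta d+1)h$. Hence $G$ admits tree-restricted shortcuts of quality $O(\delta d\log n)$.
\end{theorem}

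\begin{proof}
Every tree has a centroid, a node whose removal leaves components of at most half the size. Remove a centroid $r$ of $T$ and recurse on the components. For $v\ne r$, let $S_v$ be the subtree in which $v$ was chosen as the centroid, and let $p(v)$ be the centroid whose removal created $S_v$. The \textbf{level} of $v$ is its depth in the recursion, a number in $\{1,\dots,h\}$. The subtrees $S_v$ of one level are disjoint.

\hdr{Sparsity} Form the bipartite graph in which $v\neq r$ is adjacent to $P$ if $P$ meets $S_v$ and $v\notin P$. The proof of Lemma~\ref{lem:sparse} used only that $T_v$ is a subtree of $T$ containing $v$, and that the subtrees of one depth are disjoint. It therefore applies with $S_v$ in place of $T_v$ and with levels in place of depths. Each part now lies in at most $h$ of the graphs $M_{j,a}$, so a subgraph with $m$ nodes and $k$ parts has at most $4\delta dm+2\delta hk$ edges.

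\hdr{Orientation} Every nonempty subgraph has a node of degree at most $8\delta d$ or a part of degree at most $4\delta h$, as otherwise its degrees would sum to more than $8\delta dm+4\delta hk$. Deleting such vertices one at a time, as before, gives an orientation in which nodes have out-degree at most $8\delta d$ and parts have out-degree at most $4\delta h$. Give $P$ the path in $T$ from $v$ to $p(v)$ whenever $v\in P$ or $v\to P$.

\hdr{Congestion} The path of $v$ is given to at most $8\delta d+1$ parts. All of its nodes lie in $S_v$, except for $p(v)$, which lies in no subtree of the level of $v$. So the paths of one level are edge-disjoint, and the congestion is at most $(8\delta d+1)h$.

\hdr{Block Parameter} Start at any $u\in P$ and move along $u,p(u),p(p(u)),\dots$ for as long as the connecting paths were given to $P$. This walk stays within one block. It stops at $r$ or at a node $v$ whose path was not given to $P$. In the second case $u\in S_v$, so $P$ meets $S_v$, and neither $v\in P$ nor $v\to P$ holds. Hence $P\to v$. Every block thus contains $r$ or an out-neighbor of $P$, and there are at most $4\delta h+1$ blocks.
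\end{proof}

\subsection{Conclusion and Open Problems}

The existence of shortcuts in excluded minor graphs comes down to one edge count for the ancestor graph. The resulting congestion $O(d)$ is best possible, already for planar graphs, if the block parameter is to depend on $d$ alone. To see this, let $d$ be even and take a grid with $d/2$ rows and more than $bd/2$ columns, with a hub joined to the top row. Let $T$ consist of the columns and the hub edges, and let the rows be the parts. A row that lacks the hub edge of some column has a block confined to that column. With block parameter $b$, each row therefore lacks at most $b$ hub edges, so some hub edge is given to all $d/2$ rows.

For planar graphs, block parameter $O(\log d)$ and congestion $O(d\log d)$ can be achieved together~\cite{GH16}. We leave open whether an argument as short as the one above gives these bounds for every excluded minor.

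\begin{thebibliography}{DHK+12}

\bibitem[CS89]{CS89}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete \& Computational Geometry}, 4:387--421, 1989.

\bibitem[DHK+12]{DHK12}
A.~Das Sarma, S.~Holzer, L.~Kor, A.~Korman, D.~Nanongkai, G.~Pandurangan, D.~Peleg, and R.~Wattenhofer.
Distributed verification and hardness of distributed approximation.
\emph{SIAM Journal on Computing}, 41(5):1235--1265, 2012.

\bibitem[GH16]{GH16}
M.~Ghaffari and B.~Haeupler.
Distributed algorithms for planar networks II: Low-congestion shortcuts, MST, and min-cut.
In \emph{SODA}, pages 202--219, 2016.

\bibitem[GH21]{GH21}
M.~Ghaffari and B.~Haeupler.
Low-congestion shortcuts for graphs excluding dense minors.
In \emph{PODC}, pages 213--221, 2021. arXiv:2008.03091.

\bibitem[HIZ16a]{HIZ16a}
B.~Haeupler, T.~Izumi, and G.~Zuzic.
Low-congestion shortcuts without embedding.
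In \emph{PODC}, 2016. arXiv:1607.07553.

\bibitem[HIZ16b]{HIZ16b}
B.~Haeupler, T.~Izumi, and G.~Zuzic.
Near-optimal low-congestion shortcuts on bounded parameter graphs.
In \emph{DISC}, 2016.

\bibitem[HLZ18]{HLZ18}
B.~Haeupler, J.~Li, and G.~Zuzic.
Minor excluded network families admit fast distributed algorithms.
In \emph{PODC}, 2018. arXiv:1801.06237.

\bibitem[Kos84]{Kos84}
A.~V. Kostochka.
Lower bound of the Hadwiger number of graphs by their average degree.
\emph{Combinatorica}, 4(4):307--316, 1984.

\bibitem[KP98]{KP98}
S.~Kutten and D.~Peleg.
Fast distributed construction of small $k$-dominating sets and applications.
\emph{Journal of Algorithms}, 28(1):40--66, 1998.

\bibitem[Mad67]{Mad67}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Mathematische Annalen}, 174:265--268, 1967.

\bibitem[MB83]{MB83}
D.~W. Matula and L.~L. Beck.
Smallest-last ordering and clustering and graph coloring algorithms.
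\emph{Journal of the ACM}, 30(3):417--427, 1983.

\bibitem[RS03]{RS03}
N.~Robertson and P.~D. Seymour.
Graph minors. XVI. Excluding a non-planar graph.
\emph{Journal of Combinatorial Theory, Series B}, 89(1):43--76, 2003.

\bibitem[Tho84]{Tho84}
A.~Thomason.
An extremal function for contractions of graphs.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 95(2):261--265, 1984.

\end{thebibliography}

\end{document}
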